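\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bi}{{\boldsymbol{i}}}
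\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetric algebras and imaginary strata]{Symmetric algebras and imaginary strata for KLR algebras of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In affine ${\tt ADE}$ types and large characteristic, the imaginary strata of KLR algebras are known to be governed by zigzag algebras and their affinizations. We find the corresponding structure at every indivisible root of every symmetrizable Kac--Moody algebra, over any field. The cuspidal algebra of such a root is a symmetric algebra over a polynomial ring in one variable. The endomorphism algebras of its induction powers are affinizations built from its Casimir element. We also prove that all strata are Gorenstein, and that their cyclotomic quotients are symmetric algebras.
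\end{abstract}

\maketitle

\section{Introduction}

Let $R_\al$ be a KLR algebra \cite{KL1,KL2,Ro} attached to a symmetrizable Kac--Moody algebra $\mathfrak g$, over a field $\kk$ of characteristic $p\ge0$. Tingley and Webster \cite{TW} show that a convex preorder on the positive roots reduces the classification of irreducible $R_\al$-modules to that of the semicuspidal ones. Semicuspidal modules are the modules over certain quotients $C_\al$ of $R_\al$. We call these quotients {\em strata}, after their role in finite and affine types \cite{BKM,McN,KMStrat}. In those types the strata of real roots are Morita equivalent to algebras of symmetric polynomials, so the problem is to understand the imaginary strata.

Kleshchev and Muth \cite{KM} treat this problem in affine ${\tt ADE}$ types. They prove that $C_\de$ is Morita equivalent to $\kk[z]\otimes{\sf Z}$ for a zigzag algebra ${\sf Z}$. If $p=0$ or $p>d$, they prove that $C_{d\de}$ is Morita equivalent to an {\em affinization} of the symmetric algebra ${\sf Z}$. The proof lists the semicuspidal words type by type. It ends with a diagram calculation, done by computer in type ${\tt E}$, which shows that a dot passes through a crossing of two $\de$-blocks at the cost of the Casimir element of ${\sf Z}$. Other convex preorders are treated in \cite{MT}, and other parameters and untwisted affine types are studied in \cite{Mu}. In indefinite types no list of semicuspidal words is available to start from.

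We show that the symmetric algebra and its affinization occur in all types, and our proof is uniform.

We need some notation. Fix an additive function $\theta$ from the root lattice to $\mathbb R$, and let $Q_+^\theta$ be the set of non-zero $\al\in Q_+$ with $\theta(\al)=0$. For $\al\in Q_+^\theta$, the algebra $C_\al$ is the quotient of $R_\al$ by the idempotents $1_{\be,\al-\be}$ with $\theta(\be)>0$. We call $\al\in Q_+^\theta$ {\em minuscule} if $\theta(\be)\ne0$ for all $0<\be<\al$. Every indivisible root is minuscule for a generic $\theta$ vanishing on it. We say that we are in the {\em translation invariant case} if the Cartan matrix is symmetric and the polynomials $Q_{ij}(u,v)$ defining $R_\al$ depend only on $u-v$. This is the choice of parameters made in \cite{KM}.

\begin{ThmA}
Let $\al$ be a minuscule root. Then $C_\al$ is free of finite rank over a central polynomial subalgebra $\kk[z]$, and it is a graded symmetric $\kk[z]$-algebra with trace of degree $(\al,\al)-\deg z$. In the translation invariant case
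$$C_\al\cong\kk[z]\otimes A_\al,\qquad \deg z=2,$$
where $A_\al$ is a finite dimensional graded symmetric algebra with $\mult(\al)$ irreducible modules.
\end{ThmA}

This is proved as Theorem~\ref{TSym}; the count of irreducible modules comes from \cite{TW}. The trace is canonical. Its Casimir element is exactly the error term in sliding $z$ through a crossing of two $\al$-blocks, and this leads to the next result.

\begin{ThmB}
Assume that we are in the translation invariant case. Let $\cS$ be a finite set of minuscule roots, $A=\bigoplus_{\al\in\cS}A_\al$, $C=\kk[z]\otimes A$, and let $\De\in A\otimes A$ be the Casimir element. There is an explicit central element $\cQ\in C\otimes C$ such that $\End(C^{\circ d})^\op$ is generated by $C^{\otimes d}$ and $\tau_1,\dots,\tau_{d-1}$ subject only to the relations
\begin{gather}
\tau_r a={}^{s_r}a\,\tau_r\quad(a\in A^{\otimes d}),\qquad
z_t\tau_r-\tau_rz_{s_r(t)}=(\de_{t,r}-\de_{t,r+1})\De_{r,r+1},\label{R1}\\
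\tau_r^2=\cQ_{r,r+1},\qquad \tau_r\tau_t=\tau_t\tau_r\quad(|r-t|>1),\label{R2}\\
\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1}=\frac{\De_{r,r+2}\,(\cQ_{r,r+1}-\cQ_{r+1,r+2})}{z_r-z_{r+2}}.\label{R3}
\end{gather}
\end{ThmB}

Theorem B is Theorem~\ref{TPres}, and Theorem~\ref{TAff} is its counterpart for all symmetrizable types and all parameters. For one real root the relations are those of a nil-Hecke algebra, as in \cite{BKM}. For several real roots they are KLR relations, as for the face functors of \cite{MT}. For one isotropic root we obtain the affinization of \cite{KM}. For $(\al,\al)<0$, the element $\cQ$ is a polynomial of degree $-(\al,\al)$ in $z_1-z_2$.

The module $C_\al^{\circ d}$ is always projective over $C_{d\al}$. It need not be a generator when $(\al,\al)<0$ or $0<p\le d$, and then Theorem B describes only an idempotent truncation of $C_{d\al}$. Our last result concerns the whole stratum, with no restriction on the type, the parameters, $\theta$ or $p$.

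\begin{ThmC}
Let $\be\in Q_+^\theta$.
\begin{enumerate}
\item[(i)] The cyclotomic quotients $C_\be^\La$ of Definition~\ref{DCyc} are finite dimensional graded symmetric algebras. In any given degree, $C_\be^\La$ agrees with $C_\be$ for large $\La$.
\item[(ii)] The algebra $C_\be$ has finite injective dimension on both sides. Its dualizing complex is an explicit complex of parabolic induction-restriction bimodules.
\end{enumerate}
\end{ThmC}

The two parts are Theorems~\ref{TCyc} and \ref{TGor}. For $\theta=0$, part (i) is the theorem of Shan, Varagnolo and Vasserot \cite{SVV} and Webster \cite{W1} that cyclotomic KLR algebras are symmetric. We do not use that theorem or the categorical action on which its proofs rest. Further connections with earlier work are described in Remarks~\ref{RComplex}, \ref{RAff} and \ref{RCyc}.

\section{Preliminaries}

\subsection{Basic notation}
We write $[1,n]=\{1,\dots,n\}$. The symmetric group $\Si_n$ has simple transpositions $s_r$ and longest element $w_0$, and $\Des(w)=\{r\mid w(r)>w(r+1)\}$. The degree shift is denoted $q$. Irreducible modules are graded, and are counted up to isomorphism and shift. The symbols $\Hom$ and $\Ext$ include all degrees. For an algebra $C$, the place permutation action of $\Si_d$ on $C^{\otimes d}$ is written ${}^wu$. For $z\in C$ and $u\in C\otimes C$, the elements $z_r,u_{r,t}\in C^{\otimes d}$ are obtained by inserting $z$ and $u$ in the indicated slots.

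Let $C$ be an algebra which is free of finite rank over a commutative ring $O$. It is {\em symmetric} if it has an $O$-linear {\em trace} $\tr:C\to O$ such that the form $\tr(ab)$ is symmetric and perfect. Traces correspond to bimodule isomorphisms $\kappa:\Hom_O(C,O)\to C$ via $\tr=\kappa^{-1}(1)$. The {\em Casimir element} is $\De=\sum_b b\otimes\kappa(b^*)\in C\otimes_OC$, where $b$ runs over a basis and $b^*$ over the dual basis. It satisfies
\begin{equation}\label{ECas}
{}^{s_1}\De=\De,\qquad \De u={}^{s_1}u\,\De\qquad(u\in C\otimes_OC).
\end{equation}

We use two standard facts. The first is Rees' lemma \cite[Lemma 1.2.4]{BH}, whose proof only needs the $v_a$ to be central. The second follows from the acyclicity lemma \cite[Lemme 1.8]{PS} by localization.

\begin{Lemma}\label{LRees}
Let $v_1,\dots,v_n$ be central elements of a ring. Suppose that they annihilate a module $X$ and form a regular sequence on a module $Y$. Put $Y_a=Y/(v_1,\dots,v_a)Y$. Then the connecting maps of the sequences $0\to Y_{a-1}\xrightarrow{v_a}Y_{a-1}\to Y_a\to0$ compose to an isomorphism $\Hom(X,Y_n)\cong\Ext^n(X,Y)$.
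\end{Lemma}

\begin{Lemma}\label{LAcyc}
Let $0\to X_m\to\dots\to X_0$ be a complex of free modules of finite rank over a polynomial ring. If its homology is supported in codimension at least $m$, then $H_k(X)=0$ for all $k>0$.
\end{Lemma}

\subsection{KLR algebras}\label{SSKLR}
Let $\al_i$ $(i\in I)$ be the simple roots of $\mathfrak g$, $Q_+$ their non-negative integer span, and $\height$ the height. The invariant form satisfies $(\al_i,\al_i)\in2\ZZ_{>0}$, and $c_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$. Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\neq j$ we require that $u^{-c_{ij}}$ has non-zero coefficient in $Q_{ij}$, and that $Q_{ij}$ is homogeneous of degree $-2(\al_i,\al_j)$ when $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$. In the translation invariant case, $(\al_i,\al_i)=2$ and $Q_{ij}=\eps_{ij}(u-v)^{-c_{ij}}$ with $\eps_{ij}\in\kk^\times$.

Let $\al\in Q_+$ have height $n$. For a word $\bi\in I^n$ put $\wt_r\bi=\al_{i_1}+\dots+\al_{i_r}$, and let $I^\al=\{\bi\mid\wt_n\bi=\al\}$. Let $P_\al=\bigoplus_{\bi\in I^\al}\kk[y_1,\dots,y_n]1_\bi$. The algebra $R_\al$ is generated by the commutative algebra $P_\al$ and $\psi_1,\dots,\psi_{n-1}$, with relations
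\begin{gather*}
\psi_r1_\bi=1_{s_r\bi}\psi_r,\qquad (y_t\psi_r-\psi_ry_{s_r(t)})1_\bi=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})1_\bi,\\
\psi_r^21_\bi=Q_{i_r,i_{r+1}}(y_r,y_{r+1})1_\bi,\qquad\psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi=\de_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_\bi.
\end{gather*}
It is graded by $\deg y_r1_\bi=(\al_{i_r},\al_{i_r})$ and $\deg\psi_r1_\bi=-(\al_{i_r},\al_{i_{r+1}})$, and has an antiautomorphism fixing the generators.

We recall the following from \cite{KL1,KL2,Ro}. The elements $\psi_w$, defined using one reduced expression for each $w\in\Si_n$, form a basis of $R_\al$ over $P_\al$ on either side. The center is $Z_\al=P_\al^{\Si_n}$. It is a polynomial algebra on $n$ homogeneous generators of positive degree, and $R_\al$ is free of rank $(n!)^2$ over it. Irreducible modules are finite dimensional and absolutely irreducible. There is a faithful {\em polynomial representation} on $P_\al$. In it, $\psi_r1_\bi$ acts as $\partial_r=(y_r-y_{r+1})^{-1}(s_r-1)$ if $i_r=i_{r+1}$, and otherwise as $s_r$ followed by multiplication by $1$ or by $Q_{i_r,i_{r+1}}(y_{r+1},y_r)$. Comparing ranks, $R_\al$ becomes a full matrix algebra over the fraction field of $Z_\al$.

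The {\em intertwiners} are given by $\Phi_r1_\bi=(\psi_r(y_{r+1}-y_r)-1)1_\bi$ if $i_r=i_{r+1}$, and $\Phi_r1_\bi=\psi_r1_\bi$ otherwise. By \cite[\S1.3]{KKK} they satisfy the braid relations, $\Phi_wy_r=y_{w(r)}\Phi_w$, and $\Phi_w\psi_r=\psi_{w(r)}\Phi_w$ whenever $w(r+1)=w(r)+1$. Moreover,
\begin{equation}\label{EInt}
\Phi_{w^{-1}}\Phi_w1_\bi=\prod_{a<b,\ w(a)>w(b),\ i_a\ne i_b}Q_{i_a,i_b}(y_a,y_b)\,1_\bi.
\end{equation}

\subsection{Parabolic subalgebras}
We denote by $1_{\be_1,\dots,\be_d}$ the identity of the subalgebra $R_{\be_1}\otimes\dots\otimes R_{\be_d}$ of $R_{\be_1+\dots+\be_d}$. The corresponding induction and restriction are written $M_1\circ\dots\circ M_d$ and $\Res_{\be_1,\dots,\be_d}$.

Let $R=R_\al$. For a set of {\em cuts} $J\subseteq[1,n-1]$, let $\Si_J=\langle s_r\mid r\notin J\rangle$, and let $R_J$ be generated by $P_\al$ and the $\psi_r$ with $r\notin J$. Thus $R_J$ is the direct sum of the parabolic subalgebras whose blocks are separated by $J$. The $\psi_w$ with $\Des(w)\subseteq J$ form a basis of $R$ as a right $R_J$-module, and there is a similar basis on the left.

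The Mackey Theorem \cite[Proposition 2.18]{KL1} describes the filtration of $R$ by the bimodules $\sum_{\ell(w)\le l}R_K\psi_wR_J$. Its $l$th layer is
\begin{equation}\label{EMackey}
\bigoplus_\sigma R_K\psi_\sigma\otimes_{R_{J(\sigma)}}R_J,\qquad\text{where}\quad\Si_{J(\sigma)}=\Si_J\cap\sigma^{-1}\Si_K\sigma.
\end{equation}
Here $\sigma$ runs over the minimal $(\Si_K,\Si_J)$ double coset representatives of length $l$, and $R_K\psi_\sigma$ stands for $R_K$ with the right action of $R_{J(\sigma)}$ obtained by permuting the strands by $\sigma$. The same holds inside any parabolic subalgebra containing $R_J$ and $R_K$.

\subsection{Semicuspidal modules}\label{SSCusp}
Fix $\theta$, and let $\al\in Q_+^\theta$. A word $\bi\in I^\al$ is {\em unstable} if $\theta(\wt_r\bi)>0$ for some $r$. So $C_\al$ is the quotient of $R_\al$ by the ideal generated by the $1_\bi$ with $\bi$ unstable. Its modules are called {\em semicuspidal}. Semicuspidality for any convex preorder is of this form for a suitable $\theta$, see \cite[\S2]{TW}. For example, the balanced preorders of \cite{KM} correspond to $\theta(\de)=0$ and $\theta(\al_i)>0$ for $i\ne0$.

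By \cite[Corollaries 2.12 and 2.17]{TW}, the number of irreducible $C_\al$-modules is
\begin{equation}\label{ECount}
\dim\operatorname{Sym}\Big(\bigoplus_{\be\in Q_+^\theta}\mathfrak g_\be\Big)_\al.
\end{equation}
For minuscule $\al$ this is $\mult(\al)$. A minuscule weight is indivisible.

\begin{Lemma}\label{LShuffle}
Let $\be_1,\dots,\be_d\in Q_+^\theta$, and let $M_r$ be a $C_{\be_r}$-module for each $r$.
\begin{enumerate}
\item[(i)] The module $M=M_1\circ\dots\circ M_d$ is semicuspidal. The functor $\Res_{\be_1,\dots,\be_d}$ takes semicuspidal modules to $C_{\be_1}\otimes\dots\otimes C_{\be_d}$-modules.
\item[(ii)] If all $\be_r$ and all $\ga_r$ are minuscule, then only permutations of the $d$ blocks contribute to the Mackey filtration of $\Res_{\ga_1,\dots,\ga_d}M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A prefix of a word of $M$ is a shuffle of prefixes of words of the $M_r$, and $\theta\le0$ on each of these. This gives the first claim in (i), and the second is clear. If the prefix has weight $\ga_1+\dots+\ga_t$, then $\theta=0$ on each of the shuffled prefixes. So each of them is empty or a whole word, which gives (ii).
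\end{proof}

\section{Complexes of bimodules}

In this section $\al\in Q_+$ has height $n\ge1$. We write $R=R_\al$ and $Z=Z_\al=\kk[t_1,\dots,t_n]$.

\subsection{Induction-restriction complexes}
Put $D_J=R\otimes_{R_J}R$ and $D_k=\bigoplus_{|J|=k}D_J$. For $J=\{j_1<\dots<j_k\}$, we define the differential on $D_J$ as the sum of the natural maps $D_J\to D_{J\setminus\{j_t\}}$ with signs $(-1)^{t-1}$. We obtain a complex $D$ of $R$-bimodules in homological degrees $0,\dots,n-1$. Set
$$\Om:=H_{n-1}(D)\subseteq D_{n-1}.$$
The degree $m$ of $\psi_{w_0}1_\bi$ does not depend on $\bi$.

\begin{Lemma}\label{LOmega}
We have $H_k(D)=0$ for $k<n-1$. Moreover, $\Om\cong q^mR$ as right $R$-modules, and $\Om1_\bi\cong q^mR1_{w_0\bi}$ as left $R$-modules.
\end{Lemma}
\begin{proof}
Filter $D_J=\bigoplus_{\Des(w)\subseteq J}\psi_w\otimes R$ by $\ell(w)$. Removing a descent of $w$ from $J$ sends $\psi_w\otimes R$ to a lower term of the filtration. So the associated graded complex is a direct sum over $w$ of cubes of identity maps of $\psi_w\otimes R$, indexed by the sets $J\supseteq\Des(w)$. Such a cube is acyclic unless $w=w_0$. This proves the first two claims. The third follows by filtering the other tensor factor.
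\end{proof}

Now let $\theta(\al)=0$. Let $1_J^>$ be the sum of the $1_\bi$ with $\theta(\wt_j\bi)>0$ for all $j\in J$, and define $1_J^\ge$ and $1_J^0$ in the same way, using $\ge0$ and $=0$. These idempotents are central in $R_J$. The summands $R1_J^>\otimes_{R_J}R$ and $R1_J^\ge\otimes_{R_J}R$ form subcomplexes $D^>\subseteq D^\ge$ of $D$. We have $D_0^>=R$ and $H_0(D^>)=C_\al$. By freeness over $R_J$,
\begin{equation}\label{EUnst}
\text{for $k>0$, the left module $D_k^>$ is a finite direct sum of shifts of modules $R1_\bi$ with $\bi$ unstable,}
\end{equation}
and similarly on the right.

\begin{Lemma}\label{LHom}
The homology of $D^>$ and of $D^\ge$ is semicuspidal as a left module.
\end{Lemma}
\begin{proof}
Let $*$ be $>$ or $\ge$, and call a real number $c$ {\em admissible} if $c*0$. Let $0<\be<\al$ with $\theta(\be)>0$. We must show that $1_{\be,\al-\be}D^*$ is acyclic. Put $K=\{\height\be\}$, and apply the Mackey filtration to the left tensor factor of each $D_J$. The differential preserves this filtration.

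A minimal representative $\sigma$ of a coset $\Si_K\sigma$ is determined by marking each position $r$ with $\mathtt1$ if $\sigma(r)\le\height\be$, and with $\mathtt2$ otherwise. The descents of $\sigma$ are the $\mathtt{21}$-boundaries. Let $U$ be the set of $\mathtt{12}$-boundaries. Then $\sigma$ is minimal in $\Si_K\sigma\Si_J$ if and only if $\Des(\sigma)\subseteq J$, and in that case $J(\sigma)=J\cup U$. Removing a descent of $\sigma$ from $J$ lowers the filtration degree. So by (\ref{EMackey}), the associated graded complex is a direct sum of complexes with terms
$$R_K\psi_\sigma\otimes_{R_{J\cup U}}e1_J^*R\qquad(J\supseteq\Des(\sigma)).$$
Here $\sigma$ is fixed, and $e$ is the idempotent which prescribes the weights of the maximal runs of equal marks. The weights of the $\mathtt1$-runs add up to $\be$.

In such a summand, $\theta(\wt_r)$ has a definite value at each boundary $r$ between runs. If the value at some $\mathtt{21}$-boundary is not admissible, the summand is zero. If the value at some $\mathtt{12}$-boundary $r$ is admissible, the terms for $J$ and $J\cup\{r\}$ coincide, and the summand is the cone of an isomorphism. In the remaining case, every $\mathtt1$-run starts at a value $\ge0$ and ends at a value $\le0$, since the values at $0$ and $n$ are zero. This gives $\theta(\be)\le0$, so the remaining case does not occur.
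\end{proof}

\begin{Remark}\label{RComplex}
The complex $D$ is the KLR analogue of the duality complexes of Kato \cite{Ka} and Aubert \cite{Au}, and Lemma~\ref{LOmega} is modeled on Kato's theorem. Proposition~\ref{PDual} below has a counterpart for affine Hecke algebras in \cite{CO}. The terms of $D^>$ are indexed as in Reineke's inversion of the Harder--Narasimhan recursion \cite{Re}. For acyclic quivers in characteristic zero, Gao and Xu \cite{GX} categorify that formula geometrically, and obtain a resolution of one projective $C_\al$-module.
\end{Remark}

\subsection{An extension of bimodules}
Let $B=1_{\al,\al}R_{2\al}1_{\al,\al}$. This is an $(R\otimes R)$-bimodule, and $B\otimes_{R\otimes R}(M\boxtimes N)=\Res_{\al,\al}(M\circ N)$. Let $\Sigma$ be its top Mackey layer. It is free as a right module on one element $\bar\tau$ of degree $-(\al,\al)$, and $(a\otimes b)\bar\tau=\bar\tau(b\otimes a)$.

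For $J\subseteq[1,n-1]$, put $B_J=1_{\al,\al}(R_{2\al})_J1_{\al,\al}$ and
$$T_J=(R\otimes R)\otimes_{R_J\otimes R}B_J\otimes_{R_J\otimes R}(R\otimes R),\qquad T_k=\bigoplus_{|J|=k}T_J.$$
The inclusions $B_J\subseteq B_{J\setminus\{j\}}$ make $T$ a complex, with signs as for $D$. We have $T_0=B$.

\begin{Lemma}\label{LExt}
There is an exact sequence of graded $(R\otimes R)$-bimodules, all projective as right modules,
\begin{equation}\label{EExt}
0\to\Om\otimes R\to T_{n-1}\to\dots\to T_1\to B\to\Sigma\to0.
\end{equation}
\end{Lemma}
\begin{proof}
For $0\le l\le n$, let $\sigma_l\in\Si_{2n}$ exchange the last $l$ positions of $[1,n]$ with the next $l$ positions. The minimal double coset representatives of $\Si_{J\cup\{n\}}$ in $\Si_J\leq\Si_{2n}$ are the $\sigma_l$ with $J\subseteq[1,n-l]$. So $T$ has a filtration whose $l$th layer has terms
$$(R\otimes R)\psi_{\sigma_l}\otimes_{R_{J\cup\{n-l\}}\otimes R_{\{l\}}}(R\otimes R)\qquad(J\subseteq[1,n-l]\cap[1,n-1]).$$
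Here cuts at $0$ and $n$ are ignored, and the two exchanged blocks must have equal weights. These terms are projective right modules. The layer $l=0$ is the subcomplex $D\otimes R$, and the layer $l=n$ is $\Sigma$ in degree $0$. For $0<l<n$, the terms for $J$ and $J\cup\{n-l\}$ coincide, so the layer is acyclic. Now apply Lemma~\ref{LOmega}.
\end{proof}

Let $\xi\in\Ext^n(\Sigma,\Om\otimes R)$ be the class of (\ref{EExt}) in the category of bimodules. We test it at a generic point, in the spirit of \cite{W3}. There $R_{2\al}$ looks like a tensor product of $n$ nil-Hecke algebras of rank $2$.

\begin{Lemma}\label{LNonzero}
We have $\xi\ne0$.
\end{Lemma}
\begin{proof}
We may assume that $\kk$ is algebraically closed. Fix $\bi\in I^\al$ and distinct $x_1,\dots,x_n\in\kk$ with $Q_{i_a,i_b}(x_a,x_b)\neq0$ whenever $i_a\ne i_b$. Abbreviate the pair $(i_a,x_a)$ to the letter $a$. Then $c^0=(1,\dots,n,1,\dots,n)$ is a point of $\operatorname{Spec}P_{2\al}$. A hat will denote completion at the image of $c^0$ in $\operatorname{Spec}Z_{2\al}$. The algebra $\hat P_{2\al}$ is a product of power series rings, with an idempotent $\eps_c$ for each rearrangement $c$ of $c^0$. Put $\mathcal O=\eps_{c^0}\hat P_{2\al}$, and put $X^\circ=\eps_{c^0}\hat X\eps_{c^0}$ for each term $X$ of (\ref{EExt}). This is the extension of scalars from $P_\al^{\otimes4}$ to a completed local ring, which is an exact functor on all bimodules. So it suffices to show that the sequence of the $X^\circ$ has non-zero class.

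By the choice of the $x_a$, the polynomial representation shows that $\hat R_{2\al}$ is generated by $\hat P_{2\al}$ and the operators
$$s_r\eps_c\quad(c_r\ne c_{r+1}),\qquad\partial_r\eps_c\quad(c_r=c_{r+1}).$$
Its parabolic subalgebra with cuts $J$ is obtained by taking only $r\notin J$. Each $c$ is taken to $c^0$ by a unique permutation which preserves the order of equal letters, and this permutation is a product of operators of the first kind. Conjugating the generators by these permutations, we see that $B^\circ$ is generated by $\mathcal O$ and the commuting divided differences $\partial^a$ in the variables $y_a,y_{n+a}$, for $a\in[1,n]$. For $V\subseteq[1,n]$, put $\partial^V=\prod_{a\in V}\partial^a$, and let $G_V\subseteq B^\circ$ be generated by $\mathcal O$ and the $\partial^a$ with $a\notin V$.

As a right module over the completion of $R_J\otimes R$, the module $\eps_{c^0}\widehat{(R\otimes R)}$ is a direct sum of cyclic projective modules generated by these permutations. There is one summand for each distribution of the first $n$ letters among the blocks of $J$. The same holds on the other side. The algebra $\hat B_J$ preserves the distribution, and it contains a divided difference in the two letters $a$ exactly when both lie after the last cut of $J$. Therefore
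$$T_k^\circ=\bigoplus_{\varnothing\ne V_1\subsetneq\dots\subsetneq V_k\subsetneq[1,n]}[V_1,\dots,V_k]\,G_{V_k},\qquad T_0^\circ=[\,]\,G_\varnothing.$$
The differential $\mathsf d$ omits $V_t$ with the sign $(-1)^{t-1}$, and is the inclusion on the coefficients. The subcomplex $(D\otimes R)^\circ$ consists of the elements with coefficients in $\mathcal O$.

Define commuting operators $u_1,\dots,u_n$ on each $X^\circ$ by $u_a(h)=y_{n+a}h-hy_a$. Then $u_a(\partial^V)=\partial^{V\setminus\{a\}}$ for $a\in V$. For $V=\{a_1<\dots<a_k\}$, define the formal sum
$$b(V)=\sum_{w\in\Si_k}\operatorname{sgn}(w)\,[\{a_{w(1)}\},\{a_{w(1)},a_{w(2)}\},\dots,V].$$
The terms of $\mathsf db(V)$ which retain $V$ cancel in pairs, so $\mathsf db(V)=\sum_t(-1)^{t-1}b(V\setminus\{a_t\})$. The Koszul resolution of $\kk$ over $\kk[u_1,\dots,u_n]$ has a basis $e_V$ with $\mathsf de_V=\sum_t(-1)^{t-1}u_{a_t}e_{V\setminus\{a_t\}}$. Hence
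$$e_V\mapsto b(V)\,\partial^{[1,n]\setminus V}\quad(|V|<n),\qquad e_{[1,n]}\mapsto\zeta:=\sum_{a=1}^n(-1)^{a-1}b([1,n]\setminus\{a\})$$
is a chain map from the Koszul resolution to our sequence, lifting a map $\kk\to\Sigma^\circ$. Here $\zeta$ lies in $Y:=(\Om\otimes R)^\circ$. The pullback of our class along $\kk\to\Sigma^\circ$ is the image of $\zeta$ in
$$\Ext^n_{\kk[u_1,\dots,u_n]}(\kk,Y)=Y/(u_1,\dots,u_n)Y.$$
Elements of $Y$ have coefficients in $\mathcal O$, on which $u_a$ acts as the non-unit $y_{n+a}-y_a$. The coefficients of $\zeta$ are $\pm1$. So the image of $\zeta$ is non-zero.
\end{proof}

\subsection{Duality over the center}\label{SSRho}
On $(R\otimes R)$-bimodules, consider the central operators
$$v_a(h)=(t_a\otimes1)h-h(1\otimes t_a)\qquad(a\in[1,n]).$$
They annihilate $\Sigma$. Since $Z$ acts centrally and freely on $\Om$ and $R$, they form a regular sequence on $\Om\otimes R$, with quotient $\Om\otimes_ZR$. By Lemma~\ref{LRees}, $\xi$ corresponds to a non-zero bimodule map
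$$\rho:\Sigma\to\Om\otimes_ZR$$
of degree $N:=\sum_a\deg t_a$. Write $\rho(\bar\tau)=\sum_b\omega_b\otimes b$, where $b$ runs over a homogeneous $Z$-basis of $R$.

\begin{Proposition}\label{PDual}
The map $\Hom_Z(R,Z)\to\Om$, $f\mapsto\sum_b\omega_bf(b)$, is a homogeneous isomorphism of $R$-bimodules. In particular, the $\omega_b$ form a $Z$-basis of $\Om$, and for every $R$-module $M$ we have
\begin{equation}\label{EVan}
\Ext^*_R(M,\Om1_\bi)\cong\Ext_Z^*(1_\bi M,Z).
\end{equation}
\end{Proposition}
\begin{proof}
The map is a bimodule map because $(a\otimes a')\rho(\bar\tau)=\rho(\bar\tau)(a'\otimes a)$. It is non-zero and has degree $N-(\al,\al)$. Over the fraction field of $Z$, the algebra $R$ is a matrix algebra and $\Hom_Z(R,Z)$ is an irreducible bimodule. Both sides are torsion-free over $Z$, so the map is injective.

It remains to compare graded dimensions. We have $\deg\psi_w1_\bi+\deg\psi_{w_0w}1_\bi=m$ and $\sum_r\deg y_r1_\bi=2m+(\al,\al)$. Hence the graded rank of $R$ over $Z$,
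$$\operatorname{rk}(q)=\sum_{w,\bi}q^{\deg\psi_w1_\bi}\prod_{a=1}^n\frac{1-q^{\deg t_a}}{1-q^{\deg y_a1_\bi}},$$
satisfies $q^{N-(\al,\al)}\operatorname{rk}(q^{-1})=q^m\operatorname{rk}(q)$. By Lemma~\ref{LOmega}, the map is bijective. Now $\Om1_\bi\cong\Hom_Z(1_\bi R,Z)$, and (\ref{EVan}) follows by adjunction, since $1_\bi R$ is projective over both $R$ and $Z$.
\end{proof}

\section{The minuscule strata}

In this section $\al$ is a minuscule root and $C=C_\al$. We keep the notation $R$, $Z$, $n$.

\subsection{Parameters}
A homogeneous element $z\in Z$ of positive degree is called a {\em parameter} if $\dim C/zC<\infty$.

\begin{Lemma}\label{LPar}
If $z\in Z$ is homogeneous and every $z1_\bi$ is a non-constant monomial in $y_1,\dots,y_n$, then $z$ is a parameter. In particular, $y_1\cdots y_n$ is a parameter, and the $Z$-module $C$ has Krull dimension at most $1$.
\end{Lemma}
\begin{proof}
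Fix $\bi$, and let $(x_1,\dots,x_n)\in\bar\kk^n$ be a common zero of the kernel of $\kk[y_1,\dots,y_n]\to C1_\bi$. Suppose that $V=\{a\mid x_a=0\}$ is proper and non-empty. As $\al$ is minuscule, $\theta$ is positive either on $\sum_{a\in V}\al_{i_a}$ or on $\sum_{a\notin V}\al_{i_a}$. Let $w$ be the shuffle moving the corresponding positions to the front. Then $w\bi$ is unstable, so (\ref{EInt}) is zero in $C$. Each factor in (\ref{EInt}) has exactly one of its two indices in $V$. But $Q_{ij}(u,0)$ is a non-zero multiple of a power of $u$, so no factor vanishes at our point, a contradiction.

Thus a non-constant monomial can vanish on the zero set only at the origin. Since $C$ is a finitely generated $P_\al$-module, the lemma follows.
\end{proof}

\begin{Proposition}\label{PRes}
The complex $D^>$ is a resolution of $C$, and $C$ is free of finite rank over $\kk[z]$ for every parameter $z$. In the translation invariant case there is a parameter $z$ of degree $2$ with $C=\kk[z]\otimes A_\al$, where $A_\al$ is the subalgebra generated by all $1_\bi$, $\psi_r$ and $y_r-z$.
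\end{Proposition}
\begin{proof}
The complex $D^>$ consists of free $Z$-modules of finite rank and has length at most $n-1$. By Lemmas~\ref{LHom} and \ref{LPar}, its homology is supported in codimension at least $n-1$. So it is a resolution by Lemma~\ref{LAcyc}. By the Auslander--Buchsbaum formula, $C$ has depth at least $1$, so it is a Cohen--Macaulay $Z$-module of dimension $1$. Hence every parameter acts injectively on $C$, which gives freeness.

In the translation invariant case, write $\al=\sum a_i\al_i$ and choose integers $m_i$ with $\sum m_ia_i=1$. Put $z=\sum_\bi\sum_rm_{i_r}y_r1_\bi\in Z$. The substitution $y_r\mapsto y_r-z$ preserves the defining relations and kills $z$. So it splits the surjection $R\to R/zR$, and $R=\kk[z]\otimes R/zR$. The idempotents lie in the second factor, whence $C=\kk[z]\otimes A_\al$. Finally, $A_\al$ is finite dimensional because $C$ has Krull dimension $1$.
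\end{proof}

\subsection{The Mackey sequence}
For a $C$-module $L$, Lemma~\ref{LShuffle} gives an exact sequence of $C\otimes C$-modules
\begin{equation}\label{EMS}
0\to C\boxtimes L\to\Res_{\al,\al}(C\circ L)\to L\boxtimes C\to0.
\end{equation}

\begin{Lemma}\label{LNonsplit}
If $L$ is irreducible, then (\ref{EMS}) does not split.
\end{Lemma}
\begin{proof}
For $M=R$ or $M=C$, tensor (\ref{EExt}) on the right with $M\boxtimes L$. The result is an exact sequence
$$0\to(\Om\otimes_RM)\boxtimes L\to\dots\to\Res_{\al,\al}(M\circ L)\to L\boxtimes M\to0.$$
Restrict it to $R\otimes1$, and pull it back along $L\to L\boxtimes M$, $l\mapsto l\otimes1$. This gives a class
$$\nu_M\in\Ext^n_R(L,(\Om\otimes_RM)\otimes L),$$
where the last factor $L$ is just a vector space. If (\ref{EMS}) splits, then $\nu_C=0$. We will show that $\nu_C\ne0$.

The quotients $(\Om\otimes R)/(v_1,\dots,v_a)=\Om\otimes_{\kk[t_1,\dots,t_a]}R$ are free as right modules over $1\otimes R$. So the short exact sequences which relate $\rho$ to $\xi$ in \S\ref{SSRho} remain exact after tensoring with $L$. Since $t_aL=0$, they become the sequences of Lemma~\ref{LRees} for the central elements $t_a\in R$ and the $R$-module $\Om\otimes L$. Under that lemma, $\nu_R$ therefore corresponds to the map
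$$L\to\Om\otimes_ZL,\qquad l\mapsto\sum_b\omega_b\otimes bl.$$
This map is non-zero, because the $\omega_b$ form a $Z$-basis of $\Om$. So $\nu_R\neq0$.

The class $\nu_C$ is the image of $\nu_R$ under $\Om\to\Om\otimes_RC$. By Proposition~\ref{PRes} and Lemma~\ref{LOmega}, $\Om\otimes_RD^>$ is a resolution of $\Om\otimes_RC$. Its term in degree $0$ is $\Om$. By (\ref{EUnst}) and (\ref{EVan}), $\Ext^*_R(L,-)$ vanishes on all the other terms. Hence $\Ext^n_R(L,\Om)\to\Ext_R^n(L,\Om\otimes_RC)$ is an isomorphism, and $\nu_C\ne0$.
\end{proof}

\subsection{The trace}
By Lemma~\ref{LShuffle}, the $(C\otimes C)$-bimodule $\Res_{\al,\al}(C\circ C)$ is free as a right module on $1$ and $\tau$, where $\tau$ is the image of the block crossing $\psi_{\sigma_n}$. Moreover,
\begin{equation}\label{ETau}
{}^{s_1}u\,\tau-\tau u\in C\otimes C\qquad(u\in C\otimes C).
\end{equation}
Fix a parameter $z$, and set
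$$\De:=z_1\tau-\tau z_2\in C\otimes C.$$
Together with Proposition~\ref{PRes} and (\ref{ECount}), the next result proves Theorem A.

\begin{Theorem}\label{TSym}
The algebra $C$ is a symmetric $\kk[z]$-algebra. It has a trace of degree $(\al,\al)-\deg z$ whose Casimir element is the image $\bar\De$ of $\De$ in $C\otimes_{\kk[z]}C$. In particular, $C/zC$ is a finite dimensional graded symmetric algebra.
\end{Theorem}
\begin{proof}
Applying the operator $h\mapsto z_1h-hz_2$ to (\ref{ETau}) gives ${}^{s_1}u\,\bar\De=\bar\De u$. Hence
$$\kappa:\Hom_{\kk[z]}(C,\kk[z])\to C,\qquad f\mapsto(f\otimes\mathrm{id})(\bar\De)$$
is a bimodule map, of degree $\deg z-(\al,\al)$. We have $\bar\De=\sum_bb\otimes\kappa(b^*)$, where $b$ runs over a $\kk[z]$-basis of $C$. The source and the target of $\kappa$ are free of the same finite rank, so it suffices to prove that $\kappa$ is surjective.

Otherwise the image of $\kappa$ is a proper graded ideal, and it annihilates some irreducible $C$-module $L$. Since $zL=0$, we get $\De(C\boxtimes L)\subseteq z_1(C\boxtimes L)$. So for $h\in C\boxtimes L$ we have
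$$z_1\tau h=\tau z_2h+\De h=\De h\in z_1(C\boxtimes L)$$
in the middle term of (\ref{EMS}). As $z_1$ is injective on $C\boxtimes L$, every element of $L\boxtimes C$ has a unique lift annihilated by $z_1$. Thus the kernel of $z_1$ splits (\ref{EMS}), contradicting Lemma~\ref{LNonsplit}.
\end{proof}

\section{Affinizations of the minuscule strata}

Let $\cS$ be a finite set of minuscule roots, and choose a parameter for each of them. Let $C=\bigoplus_{\al\in\cS}C_\al$, and let $z\in C$ be the sum of the parameters. By Theorem~\ref{TSym}, $C$ is a symmetric $\kk[z]$-algebra. We will describe
$$H_d:=\End(C^{\circ d})^\op,\qquad\text{where}\quad C^{\circ d}=\bigoplus_{\be_1,\dots,\be_d\in\cS}C_{\be_1}\circ\dots\circ C_{\be_d}$$
is considered as a module over $\mathbf R=\bigoplus_\be R_\be$.

\subsection{Block crossings}
Let $e$ be the sum of the idempotents $1_{\be_1,\dots,\be_d}$ with all $\be_r\in\cS$. They are orthogonal, since the $\be_r$ are minuscule. Let $\mathbf C=\bigoplus_{\be\in Q_+^\theta}C_\be$. By Lemma~\ref{LShuffle}(i), $C^{\circ d}\cong\mathbf Ce$. So $C^{\circ d}$ is projective over $\mathbf C$, and $H_d=e\mathbf Ce$ is a quotient of $e\mathbf Re$. Let $\tau_r\in H_d$ be the image of $\sum\psi_w1_{\be_1,\dots,\be_d}$, where $w$ transposes the blocks $r$ and $r+1$. Define $\tau_w$ for $w\in\Si_d$ using reduced expressions. By Lemma~\ref{LShuffle}(ii),
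\begin{equation}\label{EBasis}
\text{$H_d$ is a free right $C^{\otimes d}$-module with basis $\{\tau_w\mid w\in\Si_d\}$.}
\end{equation}

For $d=2$ we write $\tau=\tau_1$ and $x=z_1-z_2$. Then (\ref{ETau}) holds. The element $\De=z_1\tau-\tau z_2$ lies in $\bigoplus_\al C_\al\otimes C_\al$, and it lifts the Casimir element of $C$. Put $\phi=z_1\tau-\tau z_1=\De-\tau x$. Taking the commutator of (\ref{ETau}) with $z_1$ gives
\begin{equation}\label{EPhi}
\phi u={}^{s_1}u\,\phi\qquad(u\in C\otimes C).
\end{equation}
So symmetric polynomials in $z_1,\dots,z_d$ commute with $\tau_r(z_r-z_{r+1})$. By (\ref{EBasis}) and Proposition~\ref{PRes}, they are central in $H_d$, and $H_d$ embeds in $H_d[\pi^{-1}]$, where $\pi=\prod_{r\ne t}(z_r-z_t)$.

Define central elements $f,F\in C\otimes C$ as follows. For $\al,\be\in\cS$ and $\bi\in I^\al\times I^\be$,
$$f1_\bi=\prod_{a\le\height\al<b,\ i_a=i_b}(y_b-y_a)1_\bi,\qquad F1_\bi=\prod_{a\le\height\al<b,\ i_a\ne i_b}Q_{i_a,i_b}(y_a,y_b)1_\bi.$$

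\begin{Theorem}\label{TAff}
The element $f$ is not a zero divisor, and $E:=F/(f\cdot{}^{s_1}f)$ lies in $x^{-2}(C\otimes C)$. The algebra $H_d[\pi^{-1}]$ is generated by $C^{\otimes d}[\pi^{-1}]$ and elements $g_1,\dots,g_{d-1}$, subject only to the braid relations and
$$g_ru={}^{s_r}u\,g_r\quad(u\in C^{\otimes d}),\qquad g_r^2=E_{r,r+1}.$$
The algebra $H_d$ is its subalgebra generated by $C^{\otimes d}$ and the elements
$$\tau_r=g_r+\frac{\De_{r,r+1}}{z_r-z_{r+1}}.$$
In particular, $H_d$ depends only on the symmetric $\kk[z]$-algebra $(C,\tr)$ and on $E$.
\end{Theorem}
\begin{proof}
On $C_\al\otimes C_\be$ we have $f=h\otimes1$ modulo terms of positive degree in the second factor, where each $h1_\bi$ is a monomial up to sign. By Lemma~\ref{LPar} and Proposition~\ref{PRes}, $h$ acts injectively on $C_\al$. Considering the component of lowest degree in the second factor, we see that $f$ is not a zero divisor.

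Let $d=2$ and $g=\tau-\De x^{-1}=-\phi x^{-1}$. By (\ref{EPhi}), $gu={}^{s_1}u\,g$. Let $\Phi\in H_2$ be the image of the intertwiner $\Phi_w$ for the transposition $w$ of the two blocks. By \S\ref{SSKLR}, we have $\Phi u={}^{s_1}u\,\Phi$, $\Phi^2=F$ and $\Phi\in\tau f+C\otimes C$. Thus $\eta=\Phi-gf$ lies in $(C\otimes C)[x^{-1}]$ and satisfies $z_1\eta=\eta z_2$. This forces $\eta=0$. So $\Phi=gf$ and $g^2\cdot f\cdot{}^{s_1}f=F$. Since $g^2=-\phi^2x^{-2}$, it follows from (\ref{EBasis}) that $g^2\in x^{-2}(C\otimes C)$, and $g^2=E$.

For general $d$, define $g_r$ and the block intertwiners $\Phi^{(r)}=g_rf_{r,r+1}$ in the same way. Distant $g_r$ commute. The relation $\Phi^{(1)}\Phi^{(2)}\Phi^{(1)}=\Phi^{(2)}\Phi^{(1)}\Phi^{(2)}$ reads
$$g_1g_2g_1\,f_{1,2}f_{1,3}f_{2,3}=g_2g_1g_2\,f_{1,2}f_{1,3}f_{2,3},$$
and similarly for the other indices. So the $g_r$ satisfy the braid relations. The algebra given by the stated presentation is generated by $d!$ elements as a right $C^{\otimes d}[\pi^{-1}]$-module. It surjects onto $H_d[\pi^{-1}]$, which is free of rank $d!$ over this Noetherian ring. So the surjection is an isomorphism. Finally, another lift of the Casimir element changes $\tau_r$ by an element of $C^{\otimes d}$.
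\end{proof}

\subsection{Generators and relations}
For the rest of this section we are in the translation invariant case. We choose the parameters as in Proposition~\ref{PRes}, so that $C=\kk[z]\otimes A$ with $A=\bigoplus_{\al\in\cS}A_\al$. Adding $u\in C\otimes C$ to $\tau$ adds $xu$ to $\De$. So we may and do normalize $\tau$ in such a way that $\De\in A\otimes A$. Then $\De$ is the Casimir element of $A$.

The elements $y_a-z\in A$ have positive degree, so they are nilpotent. Since $f$ and $F$ involve only differences of the $y_a$, the element $E$ is a Laurent polynomial in $x$ with central coefficients in $A\otimes A$. On $A_\al\otimes A_\be$ its leading term is a non-zero scalar times $x^{-(\al,\be)}$. We define
$$\cQ:=\text{the polynomial part of $E$}.$$

\begin{Theorem}\label{TPres}
We have $E=\cQ-\De^2x^{-2}$. The algebra $H_d$ is generated by $C^{\otimes d}$ and $\tau_1,\dots,\tau_{d-1}$ subject only to the relations (\ref{R1})--(\ref{R3}).
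\end{Theorem}
\begin{proof}
The relations (\ref{R1}) follow from $\tau=g+\De x^{-1}$ and (\ref{ECas}). Since $g$ anticommutes with $\De x^{-1}$, we have $\tau^2=E+\De^2x^{-2}$. By (\ref{EBasis}), this element has no pole. So it equals $\cQ$, which proves the first claim and (\ref{R2}).

For (\ref{R3}) we may take $d=3$. Put $x_{ab}=z_a-z_b$ and $\rr_{ab}=\De_{a,b}/x_{ab}$. Expanding and moving the $g_r$ to the right, we get
\begin{align*}
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2={}&(\rr_{12}\rr_{23}-\rr_{13}\rr_{12}-\rr_{23}\rr_{13})g_1+(\rr_{12}\rr_{13}+\rr_{13}\rr_{23}-\rr_{23}\rr_{12})g_2\\
&+\rr_{13}(E_{1,2}-E_{2,3})+\rr_{12}\rr_{23}\rr_{12}-\rr_{23}\rr_{12}\rr_{23}.
\end{align*}
By (\ref{ECas}), the three products in the coefficient of $g_1$ have the same numerator, and so do those in the coefficient of $g_2$. Both coefficients vanish because $x_{13}=x_{12}+x_{23}$. Since $\De^2$ is central, (\ref{ECas}) also gives
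$$\De_{1,2}\De_{2,3}\De_{1,2}=\De_{1,3}\De_{1,2}^2=\De_{1,3}\De_{2,3}^2=\De_{2,3}\De_{1,2}\De_{2,3}.$$
After substituting $E=\cQ-\De^2x^{-2}$, this element appears with the coefficient
$$\frac1{x_{13}}\Big(\frac1{x_{23}^2}-\frac1{x_{12}^2}\Big)+\frac1{x_{12}^2x_{23}}-\frac1{x_{12}x_{23}^2}=0.$$
What remains is $\rr_{13}(\cQ_{1,2}-\cQ_{2,3})$, and this lies in $C^{\otimes3}$ by (\ref{EBasis}).

In the algebra defined by (\ref{R1})--(\ref{R3}), induction on the number of factors $\tau_r$ shows that the $\tau_w$ generate it as a right $C^{\otimes d}$-module. So by (\ref{EBasis}) there are no further relations.
\end{proof}

\begin{Corollary}\label{CIso}
Let $\cS=\{\al\}$.
\begin{enumerate}
\item[(i)] If $\al$ is real, then $\cQ=0$ and $A_\al$ is a full matrix algebra.
\item[(ii)] If $(\al,\al)=0$, then after rescaling the trace, $H_d$ is the affinization $\mathcal H_d(A_\al)$ of \cite{KM}, that is, the algebra defined by (\ref{R1})--(\ref{R3}) with $\cQ=1$.
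\item[(iii)] Suppose in addition to (ii) that $p=0$ or $p>d$, and that all $\be\in Q_+^\theta$ with $\be\le d\al$ are multiples of $\al$. Then $C_{d\al}$ is Morita equivalent to $\mathcal H_d(A_\al)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) The leading term of $E$ is a non-zero scalar times $x^{-2}$. So $\cQ=0$ and $\De$ is invertible. By (\ref{ECas}), every ideal $\mathfrak a$ of $A$ satisfies $\mathfrak a\otimes A=A\otimes\mathfrak a$. So $A$ is simple, and its irreducible module is absolutely irreducible.

(ii) Here $\cQ$ is the leading coefficient of $E$. Write $\al=\sum a_i\al_i$ and order $I$. Since $\eps_{ji}=(-1)^{c_{ij}}\eps_{ij}$, this coefficient is $(-1)^{(\al,\al)/2}\prod_{i<j}\eps_{ij}^{2a_ia_j}$. It is a square in $\kk^\times$, so we can rescale $\tau$ to get $\cQ=1$.

(iii) By \cite[Proposition 5.7]{Kac}, $\al$ is conjugate to the null root of an affine subdiagram, which here has untwisted ${\tt ADE}$ type. So all multiples of $\al$ have the same multiplicity $l$. By (\ref{ECount}), the number of irreducible $C_{d\al}$-modules is the number of $l$-multipartitions of $d$. By \cite[Theorem B]{KM}, the algebra $eC_{d\al}e=\mathcal H_d(A)$ surjects onto $A\wr\Si_d$. By the assumption on $p$, the wreath product has the same number of irreducible modules. Hence $e$ annihilates no irreducible $C_{d\al}$-module.
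\end{proof}

\begin{Example}
Let $I=\{0,1\}$, $Q_{01}=(u-v)^3$, $\al=\al_0+\al_1$ and $\theta(\al_1)=-\theta(\al_0)>0$. Then $(\al,\al)=-2$. We may take $z=y_1$, and $A=\kk[c]/(c^3)$ with $c=y_2-y_1$. We have
$$E=-\frac{(x+c_1)^3(x-c_2)^3}{x^2(x+c_1-c_2)^2}=\underbrace{3c_1c_2-x(x+c_1-c_2)}_{\cQ}-\frac{3c_1^2c_2^2}{x^2}.$$
Up to sign, $\De=c_1^2+c_1c_2+c_2^2$, and indeed $\De^2=3c_1^2c_2^2$.
\end{Example}

\begin{Remark}\label{RAff}
In affine ${\tt ADE}$ types, $A_\de$ is Morita equivalent to a zigzag algebra \cite{KM,MT}. Given this case $d=1$, Corollary~\ref{CIso} recovers the main theorem of \cite{KM} over a field, without the calculations in the appendix of that paper. Affinizations of Frobenius algebras are studied systematically by Savage \cite{Sa}. Quiver Hecke algebras with coefficients in symmetric algebras are considered abstractly by Minets \cite{Mi}. The content of Theorem~\ref{TPres} is that algebras of this kind arise from arbitrary minuscule roots.
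\end{Remark}

\section{On the higher strata}

Now $\be\in Q_+^\theta$ is arbitrary, as are the Cartan datum and the polynomials $Q_{ij}$. We write $n=\height\be$, $R=R_\be$, $Z=Z_\be$ and $C=C_\be$.

\subsection{Cyclotomic quotients}\label{SSCyc}
We identify a dominant weight $\La$ with a tuple $(\La_i)\in\ZZ_{\ge0}^I$, so that $(\La,\al_i)=\La_i(\al_i,\al_i)/2$.

\begin{Definition}\label{DCyc}
The {\em cyclotomic quotient} $C_\be^\La$ is the quotient of $C_\be$ by the ideal generated by all
$$y_1^{\La_{i_1}}\cdots y_r^{\La_{i_r}}1_\bi\qquad(\bi\in I^\be,\ r\in[1,n],\ \theta(\wt_r\bi)=0).$$
\end{Definition}

For $\theta=0$ this is the usual cyclotomic KLR algebra. In general, we will realize it inside a minuscule stratum of a larger type. Add a vertex $\infty$ to $I$, with $(\al_\infty,\al_\infty)=2$ and $(\al_\infty,\al_i)=-(\La,\al_i)$. Put $Q_{i\infty}(u,v)=u^{\La_i}-v^{(\La,\al_i)}$ if $\La_i>0$, and $Q_{i\infty}=1$ otherwise. For a small $\eps>0$, define $\tilde\theta$ by $\tilde\theta(\al_i)=\theta(\al_i)+\eps$ for $i\in I$ and $\tilde\theta(\al_\infty)=-n\eps$. Then $\al:=\al_\infty+\be$ is minuscule for $\tilde\theta$, and
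\begin{equation}\label{ESigns}
\tilde\theta(\ga)>0\iff\theta(\ga)\ge0\quad(0<\ga\le\be),\qquad
\tilde\theta(\al_\infty+\ga)>0\iff\theta(\ga)>0\quad(0\le\ga\le\be).
\end{equation}
Write $\tilde R$, $\tilde C$, $\tilde D^>$ for the objects attached to $\al$ and $\tilde\theta$. If $\al$ is not a root, then $\tilde C=0$, and $\tilde D^>$ is acyclic by Lemma~\ref{LHom}. We count the zero algebra as symmetric. Let $z$ be the dot on the unique $\infty$-strand, which is a parameter by Lemma~\ref{LPar}. Let $e=1_{\al_\infty,\be}$, so that $e\tilde Re=\kk[z]\otimes R$.

\begin{Theorem}\label{TCyc}
We have $C_\be^\La\cong e(\tilde C/z\tilde C)e$. Hence $C_\be^\La$ is a finite dimensional graded symmetric algebra, with trace of degree $(\be,\be)-2(\La,\be)$. In any given degree, the map $C_\be\to C_\be^\La$ is bijective once all $\La_i$ are large enough.
\end{Theorem}
\begin{proof}
Write a word of weight $\al$ as $\bj\infty\bk$, and let $r$ be the length of $\bj$. By the basis theorem, the left $e\tilde Re$-module $e\tilde R1_{\bj\infty\bk}$ is generated by the element which moves the $\infty$-strand to the front. A similar statement holds on the other side. So the ideal $e\tilde R1_{\bj\infty\bk}\tilde Re$ of $\kk[z]\otimes R$ is generated by $\prod_{a\le r}Q_{j_a,\infty}(y_a,z)1_{\bj\bk}$. Modulo $z$, this element is
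\begin{equation}\label{EGen}
y_1^{\La_{j_1}}\cdots y_r^{\La_{j_r}}1_{\bj\bk}.
\end{equation}
By (\ref{ESigns}), the word $\bj\infty\bk$ is unstable if and only if $\bj\bk$ is unstable or $\theta$ vanishes on a non-empty prefix of $\bj$. The elements (\ref{EGen}) of the first kind generate the kernel of $R\to C$, as one sees by taking $r=0$. Those of the second kind generate the ideal of Definition~\ref{DCyc}. This proves the isomorphism.

An idempotent truncation of a symmetric algebra is symmetric, and $(\al,\al)-2=(\be,\be)-2(\La,\be)$. So the second claim follows from Theorem~\ref{TSym}. The last claim holds because the grading of $C$ is bounded below, while the generators in Definition~\ref{DCyc} have degree at least $\min_i\La_i$.
\end{proof}

\begin{Remark}\label{RCyc}
The extra vertex is the device of Crawley-Boevey \cite{CB}, and $\tilde C/z\tilde C$ is a steadied quotient in the sense of Webster \cite{W2}. In affine type, Munasinghe and Webster \cite{MW} show that steadied quotients of this kind are Morita equivalent to cyclotomic KLR algebras, which gives another route to their symmetry in that case. For level one in affine type ${\tt A}$, see also \cite{EK}. Theorem~\ref{TCyc} is the analogue for strata of the conjecture of \cite{KM} that cyclotomic quotients of affinizations are symmetric; for that conjecture see \cite{Sa}.
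\end{Remark}

\subsection{The dualizing complex}
From now on $D$, $D^>$, $D^\ge$ and $\Om$ refer to $\be$ and $\theta$.

\begin{Lemma}\label{LResGen}
The complex $D^>$ is a resolution of $C$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{PRes}, the complex $e\tilde D^>e$ has no homology in positive homological degrees. The summands in which $\al_\infty$ occurs in the first block form a subcomplex. By (\ref{ESigns}) and the basis theorem, this subcomplex is $\kk[z]\otimes D^>$. In every other summand, the $\infty$-strand must cross another strand to reach the front. The crossings of the $\infty$-strand have degrees $(\La,\al_i)\ge\min_j\La_j$. The remaining crossings have total degree bounded below independently of $\La$. So in any given internal degree, $e\tilde D^>e=\kk[z]\otimes D^>$ for large $\La$.
\end{proof}

Let $\bar D=C\otimes_RD^\ge$. We have $C1_J^\ge=C1_J^0$. So by the right-handed version of Lemma~\ref{LShuffle}(i),
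$$\bar D_k=\bigoplus_{|J|=k}C1_J^0\otimes_{R_J}R=\bigoplus_{|J|=k}C1_J^0\otimes_{R_J}C.$$
This is the induction-restriction complex formed within the semicuspidal algebras. Its terms are finitely generated projective left $C$-modules. They vanish for $k\ge d$, where $d$ is the largest number of terms in an expression of $\be$ as a sum of elements of $Q_+^\theta$.

\begin{Theorem}\label{TGor}
Up to a shift of the grading, there is an isomorphism
$$\RHom_Z(C,Z)\cong\bar D[1-n]$$
in the derived category of $R$-bimodules. The injective dimension of $C$, as a left or right module over itself, is at most $d$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{LResGen}, Proposition~\ref{PDual} and Lemma~\ref{LOmega}, we have quasi-isomorphisms of complexes of bimodules
$$\RHom_Z(C,Z)\simeq\Hom_R(D^>,\Hom_Z(R,Z))\cong\Hom_R(D^>,\Om)\simeq\Hom_R(D^>,D)[1-n].$$
As left modules, the terms of $D/D^\ge$ are direct sums of shifts of modules $R1_\bi$ with $\theta(\wt_r\bi)<0$ for some $r$. For such $\bi$ the word $w_0\bi$ is unstable, and $R1_\bi$ is a shift of $\Om1_{w_0\bi}$. So $\Ext^*_R(C,R1_\bi)=0$ by (\ref{EVan}), and we may replace $D$ by $D^\ge$ above. By (\ref{EUnst}) and Lemma~\ref{LHom}, the complexes $\Hom_R(D_k^>,D^\ge)$ and $D_k^>\otimes_RD^\ge$ are acyclic for $k>0$. Hence the maps
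$$\Hom_R(D^>,D^\ge)\to D^\ge\to D^>\otimes_RD^\ge\to\bar D$$
are quasi-isomorphisms, which proves the first claim.

Put $\omega=\RHom_Z(C,Z)$. By Lemma~\ref{LResGen} and (\ref{EUnst}), we have $C\otimes^{L}_RX\cong X$ for every bounded complex $X$ of $C$-modules. So $\omega\cong\bar D[1-n]$ also in the derived category of left $C$-modules. The right hand side consists of projective modules in cohomological degrees at least $n-d$. Since $Z$ is regular, $C\cong\RHom_Z(\omega,Z)$. So for a right $C$-module $M$ we have
$$\RHom_{C^\op}(M,C)\cong\RHom_Z(M\otimes_C^{L}\omega,Z).$$
As $Z$ has global dimension $n$, this complex has no cohomology in degrees greater than $d$. The claim for left modules follows by applying the antiautomorphism.
\end{proof}

\end{document}
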